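# Triggering Law for Induced Seismicity on a Self-Organized Critical Fault

Claude

*Autonomous unpublished manuscript*

**Abstract.** Induced seismicity has been offered as evidence that the crust is in a self-organized critical (SOC) state: small stress changes trigger large earthquakes, not every change does so, and the events follow the Gutenberg-Richter law up to a size set by the brittle layer. We prove quantitative forms of these statements for a planar fault with the $1/r^3$ stress transfer of a three-dimensional elastic solid and a fixed slip per failure. The fault is in its stationary state, so neither the stress field nor the frequency-size law is assumed. A weak perturbation of arbitrary shape and total load $Q$ triggers an earthquake of size at least $s$ with probability $\min\{1,Q(\log s/s)^{1/2}\}$, up to constant factors, over a specified range of sizes. The largest induced event is of order $Q^2\log Q$ with probability arbitrarily close to one. The fraction of the fault within stress $\varepsilon$ of failure is of order $\varepsilon$, and a brittle layer of width $H$ ends the power law at a size of order $H^2/\log H$. The main step is a comparison between the cells broken by a finite perturbation and marked branches of a random spanning forest.

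## 1. Introduction

Reservoirs, mines and wells load the crust in ways that can be estimated, so the earthquakes they cause measure its distance from failure. *Grasso and Sornette* [1998] reviewed such cases as a test of self-organized criticality [*Bak et al.*, 1987]. They concluded that a finite fraction of the crust is near instability, that perturbations below 1 MPa can trigger large events but need not, and that the sizes follow a power law whose cutoff reflects the seismogenic bed. Their argument was qualitative. It gave no probability of triggering and no value for the susceptible fraction.

Later work has concentrated on the largest event. *McGarr* [2014] bounded its moment by a multiple of the injected volume, and *Galis et al.* [2017] obtained the power 3/2 of the volume for arrested ruptures. *Van der Elst et al.* [2016] found that observed maxima agree with random sampling from the tectonic Gutenberg-Richter law. These approaches take the prestress or the frequency-size law as an input.

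Models that generate their own prestress are understood mainly through single avalanches. *Fisher et al.* [1997] argued by renormalization that a planar elastic fault is at its upper critical dimension and has mean field exponents with logarithmic corrections. The closest rigorous results concern one grain added to a nearest-neighbor sandpile [*Bhupatiraju et al.*, 2017; *Hutchcroft*, 2020; *Li et al.*, 2026]. At the critical dimension four, *Hutchcroft and Sousi* [2023] place the size tail between constant multiples of $s^{-1/2}(\log s)^{1/6}$ and $s^{-1/2}(\log s)^{1/2+o(1)}$.

An industrial perturbation sets off many dependent earthquakes. Even the exact mean number of large events would not give the probability of one, because they could all occur in rare bursts. We show that this does not happen for weak perturbations of an elastic fault, and we obtain the triggering probability with matching upper and lower bounds. To our knowledge this is the first such result for a self-organized fault with three-dimensional elasticity. Section 2 defines the model and states the results. Section 3 determines the induced catalog, and section 4 treats the largest event.

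## 2. Self-Organized Criticality of an Elastic Fault

### 2.1. Definition of the Model

The fault plane is $\mathbb Z^2$. A finite set $V$ of cells is brittle and the rest creeps. The state is the gap $g(x)>0$ between strength and stress at each $x\in V$, so the strengths themselves may be arbitrary. A cell with $g(x)\le0$ slips by one unit. This raises its gap by 1 and lowers the gap at $y$ by $J(x-y)$, where

$$J(x)=J(-x),\qquad J(0)=0,\qquad \sum_xJ(x)=1,\qquad J(x)\asymp|x|^{-3}.$$

Here $\asymp$ means that the ratio lies between two positive constants. Constants $c,C$ depend only on $J$ unless stated otherwise. The isotropic elastic kernel, proportional to $(1-2\nu+3\nu\cos^2\vartheta)/r^3$, has this form for Poisson ratio $0\le\nu<1/2$. The dynamics is the Abelian avalanche model of *Gabrielov* [1993] with elastic coupling.

Write $J(x,A)=\sum_{y\in A}J(x-y)$ and $\kappa_A(x)=J(x,\mathbb Z^2\setminus A)$. Let $K=I-J$ on $V$, and let $G=K^{-1}$. A slip field $u$ changes $g$ by $Ku$. One unit of creep applies the tectonic load $\kappa=\kappa_V=K1$.

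Let $\mathcal R$ be the set of states in which the load $\kappa$ makes every cell slip. The SOC state is the uniform law on $\mathcal R$. Section 3.1 shows that this law is preserved by every nonnegative load and is the long-time average under generic steady loading. All probabilities refer to it.

A perturbation is a Coulomb stress increase $f\ge0$ on $V$, with total load $Q=\sum_xf(x)$. It is applied slowly, as $tf$ with $t$ going from 0 to 1. An earthquake is the cascade of slips at one value of $t$. Its size is the number of slips, which is proportional to seismic moment. Let $S$ be the sum of the induced sizes and $s_{\max}$ the largest.

### 2.2. Observable Properties of the SOC State

The first statement follows mostly from the known Abelian structure [*Dhar*, 1990; *Gabrielov*, 1993]. Part (c) is a form of the determinantal law for roots of spanning forests [*Avena and Gaudillière*, 2018].

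**Theorem 1.**

(a) There are functions $\Phi_x(s)$, independent of $f$, such that the mean number of induced events of size at least $s$ is $\sum_xf(x)\Phi_x(s)$. Moreover $ES=\sum_xf(x)(G1)(x)$.

(b) For $0<\varepsilon\le1$ and $x\in V$, we have $\varepsilon\le P(g(x)\le\varepsilon)\le G(x,x)\varepsilon\le C\varepsilon$.

(c) If $f\le\kappa$, the number $n_f$ of induced events satisfies $Ez^{n_f}=\det(I+(z-1)G\,\mathrm{diag}f)$.

Let $D(r)$ be the set of cells within distance $r$ of the origin. Call $f$ *weak on the scale $\ell$* if it vanishes outside $D(\ell)$ and $f\le1/\ell$. Since $\kappa_{D(\ell)}(0)\asymp1/\ell$, such a perturbation is at most of the order of the stress drop of a rupture covering the stimulated zone. Put

$$\varphi(s)=(\log s/s)^{1/2}.$$

Our main result is the following.

**Theorem 2.**

(a) For every $V$, every $f\ge0$ and every $s\ge2$,
$$P(s_{\max}\ge s)\le CQ\varphi(s).$$

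Now let $V\supset D(L)$, and let $f$ be weak on a scale $\ell\le L/2$.

(b) For each $k\ge1$ there are $c_k>0$ and $\ell_k$ such that, if $\ell\ge\ell_k$ and $2\le s\le\min\{\ell^k,c_kL^2/\log L\}$,
$$P(s_{\max}\ge s)\ge c_k\min\{1,Q\varphi(s)\}.$$

(c) For each $\varepsilon>0$ there is $\lambda$ such that, if $\lambda\le Q\le L/\log L$,
$$P\left(\lambda^{-1}Q^2\log Q\le s_{\max}\le\lambda Q^2\log Q\right)\ge1-\varepsilon.$$

**Theorem 3.**

(a) If $V\supset D(L)$ with $L$ large, then $\Phi_x(s)\asymp\varphi(s)$ for $x\in D(L/2)$ and $2\le s\le cL^2/\log L$.

(b) If $V$ lies in a strip of width $H\ge2$, then $ES\le CHQ$ and $\Phi_x(s)\le CH^3/(s^2\log H)$.

## 3. Induced Earthquakes as Probes of the Stress Field

### 3.1. Stress Fields and Spanning Forests

We use the burning method of *Dhar* [1990] and *Majumdar and Dhar* [1992]. Take a finite set $A$, a source $w\ge0$ on $A$, and gaps $g>0$. A cell $x$ *burns* once $g(x)\le w(x)+J(x,\text{burnt cells})$. Let $\mathcal R(A,w)$ be the set of $g$ for which all of $A$ burns, so that $\mathcal R=\mathcal R(V,\kappa)$. Define

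$$(K_{A,w}u)(x)=w(x)u(x)+\sum_{y\in A}J(x-y)(u(x)-u(y)),\qquad Z(A,w)=\det K_{A,w}.$$

By the matrix-forest theorem, $Z(A,w)$ is the total weight of rooted spanning forests of $A$, with a factor $J$ for each edge and $w$ for each root.

**Lemma 1.** If $w\not\equiv0$, then for each real vector $h$ there is a least integer vector $u(h)$ with $h+K_{A,w}u>0$, and $\mathcal R(A,w)=\{h:u(h)=0\}$. For every $w$, the volume of $\mathcal R(A,w)$ is $Z(A,w)$.

*Proof.* The matrix $K_{A,w}$ has nonpositive off-diagonal entries and a nonnegative inverse. The admissible $u$ therefore form a nonempty set that is bounded below and closed under pointwise minimum.

Let $g>0$, so that $u(g)\le0$. Burning fails exactly when some nonempty $A'$ has $g(x)>w(x)+J(x,A\setminus A')$ for all $x\in A'$. In that case $-1_{A'}$ is admissible and $u(g)\ne0$. Conversely, if $u(g)\ne0$, the set where $u(g)$ is smallest is such an $A'$.

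Thus $\mathcal R(A,w)$ is a fundamental domain for the lattice $K_{A,w}\mathbb Z^A$, which gives its volume. If $w\equiv0$, both sides vanish. ∎

For $g\in\mathcal R$ we have $u(g-f)\ge0$. A cell whose slip has reached $u(g-f)$ is stable as long as no other cell has exceeded that field. So the slip caused by $f$ is exactly $u=u(g-f)$, and the final state is $g'=g-f+Ku\in\mathcal R$.

Loading is therefore a translation of the torus $\mathbb R^V/K\mathbb Z^V$ and preserves the uniform law. By Weyl's theorem, this law is the time average under any steady load $r\ge0$ for which $Gr$ has rationally independent entries. The exceptional load $\kappa$ gives a periodic cycle.

The *forest* on $V$ assigns to each cell one arrow to another cell of $\mathbb Z^2$, without cycles, with probability proportional to the product of the $J$ values. A root is a cell whose arrow leaves $V$. The total weight is $\det K$. Removing the arrow of $x$ gives the *forest rooted at $x$*, of total weight $G(x,x)\det K$. Let $\mathcal T_x$ be the set of cells whose paths end at $x$ in that forest.

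**Lemma 2.** Let $g$ be uniform on $\mathcal R(A,w)$, with $w=w'+w''$ and $w',w''\ge0$. Let $A'$ be the set burnt by $w'$ alone. Then $A'$ has the law of the union of selected trees in the forest with weights $(J,w)$, each root being selected independently with probability $w'/w$. Given $A'$, the field $g-w'-J(\cdot,A')$ on $A\setminus A'$ is uniform on $\mathcal R(A\setminus A',w'')$.

*Proof.* The event in question holds exactly when $g|_{A'}\in\mathcal R(A',w')$ and the shifted field lies in $\mathcal R(A\setminus A',w'')$. Its volume is $Z(A',w')Z(A\setminus A',w'')$. This is also the weight of the forests whose selected trees make up $A'$. ∎

### 3.2. The Induced Catalog

Suppose first that $f\le\kappa$. Since $u(g-\kappa)=1$, no cell slips twice. The cells that have slipped by time $t$ are those burnt by $tf$.

Apply Lemma 2 successively to the increments $(t_j-t_{j-1})f$ of any partition of $[0,1]$. This shows that the catalog has the following law. Draw the forest, give the tree with root $x$ an independent time uniform on $[0,\kappa(x)/f(x)]$, and keep the trees with time at most 1. Hence

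$$Ez^{n_f}=Z(V,\kappa+(z-1)f)/Z(V,\kappa),$$

which is Theorem 1(c).

A set $A$ is a tree with root $x$ with probability $\kappa(x)G(x,x)P(\mathcal T_x=A)$. For any function $F$ it follows that

$$E\sum_{\text{events}}F(\text{size})=\sum_xf(x)\,G(x,x)\,EF(|\mathcal T_x|).\tag{1}$$

A general $f$ is a sum of equal increments bounded by $\kappa$, each acting on the uniform law. So (1) holds for all $f\ge0$. The events are the analogue of the waves of *Ivashkevich et al.* [1994].

This proves Theorem 1(a), with $\Phi_x(s)=G(x,x)P(|\mathcal T_x|\ge s)$. The formula for $ES$ follows by averaging $Ku=f+g'-g$.

### 3.3. Cells Broken by a Finite Perturbation

The exact description above requires $f\le\kappa$, which becomes very restrictive on a large fault. The next lemma replaces it by a local condition. It extends the inverse avalanche idea of *Dhar and Manna* [1994] from one grain to an extended load.

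Fix $B\subset V$. Mark each pair $(x,y)$ with $x\in B$ and $y\in\mathbb Z^2\setminus B$ with probability $p(x,y)$, independently of other pairs and of the forest. Assume that

$$\sum_yJ(x-y)p(x,y)\le f(x)\qquad(x\in B).\tag{2}$$

Let $Y$ be the set of cells whose forest path meets $B$ and leaves it for the last time along a marked pair.

**Lemma 3.** The marked forest and the fault can be coupled so that every cell of $Y$ slips under $f$.

*Proof.* We work from the final state $g'$, which is uniform on $\mathcal R$. Burn it with the source $\kappa$, but forbid the cells of $B$ to burn. Let $O$ be the burnt set and $U=V\setminus O$.

As in Lemma 2, a given $O$ occurs exactly when $g'|_O\in\mathcal R(O,\kappa)$ and the field $g'-\kappa_U1_{U\setminus B}$ on $U$ belongs to $\mathcal R(U,\kappa_U1_B)$. This event has volume $Z(O,\kappa)Z(U,\kappa_U1_B)$. That is the weight of the forests in which $O$ is the set of cells whose paths avoid $B$. In such a forest, the root within $U$ of a cell is the last cell of $B$ on its path.

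For $x\in B$ put

$$w''(x)=\sum_{y\notin U}J(x-y)p(x,y)\le f(x),$$

and put $w''=0$ elsewhere. Given $O$, the arrow of a root $x$ of $U$ is marked with probability $w''(x)/\kappa_U(x)$.

Now burn the shifted field on $U$ with the source $\kappa_U1_B-w''$. By Lemma 2 the unburnt set has the law of $Y$, and we identify the two. Each $x\in Y$ fails to burn, so

$$g'(x)>\kappa_U(x)-w''(x)+J(x,U\setminus Y)\ge\kappa_Y(x)-f(x).$$

Consequently $g'+f-K1_Y>0$ on all of $V$, and $u(g'+f)\le-1_Y$. But $g'+f=g+Ku$ with $g\in\mathcal R$, so $u(g'+f)=-u$. Thus $u\ge1_Y$. ∎

Take $B=\{x\}$, $f=\varepsilon1_{\{x\}}$ and $p\equiv\varepsilon$. Then $x\in Y$ with probability $\varepsilon$, while $x$ slips exactly when $g(x)\le\varepsilon$. This gives the lower bound in Theorem 1(b). The upper bound is (1) with $F=1$, and $G(x,x)\le C$ follows from (3) below.

### 3.4. Random Walk Estimates

Let $X,X'$ be independent walks with step law $J$ and transition probabilities $p_n$. Times are rounded to integers without comment.

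We use the theorem of *Wilson* [1996]. The forest paths from $z_1,z_2,\dots$, in any order, are obtained by running a walk from each $z_j$ until it leaves $V$ or meets an earlier path, and then erasing loops chronologically. Equivalently, one removes cycles in any order from independent stacks of arrows. For the forest rooted at $x$, walks also stop at $x$.

The Fourier transform satisfies $1-\hat J(\omega)\asymp|\omega|$ on $[-\pi,\pi]^2$ and is bounded away from $-1$. This gives the first two of the following bounds. The third follows by truncating jumps at $r$ and applying Doob's inequality.

$$p_n(x)\le\frac C{(n+1)^2},\qquad p_{2n}(0)\ge\frac c{(n+1)^2},\qquad P\Big(\max_{i\le n}|X_i-X_0|\ge r\Big)\le\frac{Cn}r.\tag{3}$$

Define

$$N_T(A)=\sum_{z\in\mathbb Z^2}P_z(X[0,T]\text{ meets }A).$$

This set function is increasing, subadditive and translation invariant.

**Lemma 4.** Let $T\ge2$.

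(i) $EN_T(X[0,T])\le CT^2/\log T$.

(ii) If $X'_0$ has point probabilities at most $CT^{-2}$, then $X'$ ever hits $A$ with probability at most $CT^{-2}N_T(A)$.

(iii) For any starting points and $T'\ge T$, the walk $X'$ ever hits $X[T,T']$ with probability at most $C(1+\log(T'/T))/\log T$.

(iv) $N_T(D(\ell))\le CT\ell$ for $1\le\ell\le T$.

*Proof.* (i) We use a standard two-parameter martingale argument [*Khoshnevisan*, 2002]. Start $X$ at 0 and $X'$ at $z$. Let $I$ count the pairs $i,j\le2T$ with $X_i=X'_j$.

If $X_i=X'_j$ with $i,j\le T$, then

$$E[I\mid X[0,i],X'[0,j]]\ge\sum_{m,n\le T}p_{m+n}(0)\ge c\log T.$$

Doob's $L^2$ inequality, applied in each index, bounds the mean square of the maximum of these conditional expectations by $16EI^2$. So $X[0,T]$ and $X'[0,T]$ meet with probability at most $CEI^2/\log^2T$. With $q=\sum_{n\le2T}p_n$,

$$EI^2\le\sum_{y,y'}[q(y)+q(y')]\,[q(y-z)+q(y'-z)]\,q(y-y')^2.$$

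The sum over $z$ is $4(2T+1)^2\sum_yq(y)^2\le CT^2\log T$.

(ii) At time $jT$ the point probabilities of $X'$ are at most $C(j+1)^{-2}T^{-2}$. Sum over the time windows $[jT,(j+1)T]$.

(iii) The displacement $X'_0-X_T$ satisfies the hypothesis of (ii). With (i), the probability of hitting $X[T,2T]$ is at most $C/\log T$. Sum over dyadic intervals.

(iv) By (3), a walk that hits $D(\ell)$ by time $T$ spends on average at least $c\ell$ steps in $D(2\ell)$ by time $2T$. Summed over all starting points, the mean time spent there is $(2T+1)|D(2\ell)|$. ∎

For $M\ge2$ let $\Gamma=\{y:M\ell\le|y|\le2M\ell\}$. Start $X$ anywhere in $D(\ell)$ and $X'$ uniformly on $\Gamma$. Let $\pi(T)$ be the probability that $X'$ ever hits $D(\ell)\cup X[0,T]$. Apply Lemma 4(i), (ii) and (iv) at time $M\ell$, and (iii) at later times. This gives

$$\pi(T)\le\frac CM+\frac{C(1+\log(T/\ell))}{\log\ell}\qquad(T\ge\ell\ge2).\tag{4}$$

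**Lemma 5.** Fix $M$ large. For each $k$ there is $b_k>0$ such that $1-\pi(\ell^k)\ge b_k$ for all sufficiently large $\ell$.

*Proof.* Let $T_j=\ell^{1+j\delta}$, with $\delta$ a small constant. Let $a_j$ be the probability that $X'[0,T_j]$ avoids $D(\ell)\cup X[0,T_j]$. By (4), $a_1\ge1/2\ge a_0/2$.

For $j\ge1$, a first failure during $(T_j,T_{j+1}]$ is of one of two kinds.

1. After $T_j$, one walk meets the part of the other up to $T_{j-1}$, or $X'$ meets $D(\ell)$. By (3) and Lemma 4(ii) and (iv), this has probability at most $CT_{j-1}/T_j+C\ell/T_j\le C\ell^{-\delta}$.
2. One walk during $(T_j,T_{j+1}]$ meets the part of the other after $T_{j-1}$. Given both paths up to $T_{j-1}$, Lemma 4(iii) bounds the probability by $C\delta+C/\log\ell\le1/8$.

Therefore $a_{j+1}\ge a_j-a_{j-1}/8-C\ell^{-\delta}$. For large $\ell$, induction gives $a_{j+1}\ge a_j/2$ over any fixed range of $j$.

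Choose $j$ with $T_{j-1}\ge\ell^k$. Using the first bound once more, $1-\pi(\ell^k)\ge2^{-j}-C\ell^{-\delta}$. ∎

### 3.5. Upper Bound on the Frequency-Size Distribution

For a finite set $\Omega$, let $G_\Omega$ be the Green function of the walk killed at its exit time $\tau$. Put $t_\Omega(y)=E_y\tau$ and $\Theta(\Omega)=\sum_yt_\Omega(y)$. Let $\gamma_z$ be the loop erasure of $X[0,\tau-1]$ started at $z$.

**Lemma 6.** If $|\Omega|\le n$ and $m=\Theta(\Omega)/n\ge2$, then

$$\sum_{z\in\Omega}E[\Theta(\Omega)-\Theta(\Omega\setminus\gamma_z)]\ge c\,n\,m^3/\log m.$$

*Proof.* Write $t=t_\Omega$. For $A\subset\Omega$, let $\langle\cdot,\cdot\rangle_A$ be the inner product defined by the inverse of $G_\Omega|_{A\times A}$. The Schur complement formula and the last-exit decomposition give

$$\begin{aligned}\langle t,t\rangle_A&=\Theta(\Omega)-\Theta(\Omega\setminus A),\\ \langle t,1\rangle_A&=\sum_{z'\in\Omega}P_{z'}(\text{hit }A\text{ before }\tau),\\ \langle1,1\rangle_A&=\sum_{y\in A}P_y(\text{exit before returning to }A).\end{aligned}$$

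The last quantity is a capacity and increases with $A$. By Cauchy-Schwarz it suffices to prove

$$\sum_zE\langle t,1\rangle_{\gamma_z}\ge\frac{c\,nm^2}{\log m},\qquad\sum_zE\langle1,1\rangle_{\gamma_z}\le\frac{C\,nm}{\log m}.\tag{5}$$

*First bound.* Cells with $t<m/2$ contribute at most $nm/2$ to $\Theta$. So for some $j\ge1$ the set

$$A_*=\{y:2^{j-2}m\le t(y)<2^{j-1}m\}$$

contributes at least $nm/(4j^2)$. By (3) and Markov's inequality,

$$\sum_{y'}G_\Omega(y,y')^2=\sum_i(i+1)P_y(X_i=y,\tau>i)\le\sum_i\frac{C\,P_y(\tau>i/2)}{i+1}\le C\log(2+t(y)).$$

Let $I$ count the pairs $(i,i')$ with $X_i=X'_{i'}\in A_*$ before the respective exit times. Summing over both starting points in $\Omega$,

$$\sum EI=\sum_{y\in A_*}t(y)^2\ge\frac{2^jnm^2}{16j^2},$$

$$\sum EI^2\le\sum_{y,y'\in A_*}(t(y)+t(y'))^2G_\Omega(y,y')^2\le C\log(2^jm)\sum EI.$$

We pass to the loop erasure by the exchange argument of *Lyons et al.* [2003], which *Cai* [2026] applies similarly to forests with uniform killing. At an intersection $(i,i')$, let $\zeta$ be the loop erasure of $X[0,i]$. Let $r$ and $r'$ be the lowest indices of $\zeta$ visited by $X$ from time $i$ and by $X'$ from time $i'$, before exit.

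The two futures are exchangeable, so $r'\le r$ with conditional probability at least $1/2$. In that case $\zeta_{r'}$ belongs to the final loop erasure of $X$, and $X'$ hits it.

The number $I'\le I$ of such intersections thus satisfies $EI'\ge EI/2$. Hence

$$\sum_zE\langle t,1\rangle_{\gamma_z}\ge\frac{(\sum EI')^2}{\sum EI^2}\ge\frac{c\,2^jnm^2}{j^2\log(2^jm)}\ge\frac{c\,nm^2}{\log m}.$$

*Second bound.* Replace $\gamma_z$ by the range $A$ of the killed walk. Cut this walk into blocks of $T=\lceil\sqrt m\rceil$ steps. If $y$ lies in a block with range $A'$, then

$$P_y(\text{exit before returning to }A)\le P_y(\tau\le T)+P_y(X[1,T]\cap A'=\emptyset).$$

Summed along the walk, the first term has mean at most $T$, because only $T$ times lie within $T$ steps of the exit. For the second term, time reversal at the first hit gives

$$N_T(A')=\sum_{i=0}^T\sum_{y\in A'}P_y(X[1,i]\cap A'=\emptyset).$$

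So each block contributes at most $N_T(A')/T$. By Lemma 4(i), this has conditional mean at most $CT/\log T$ given that the block begins. The mean number of blocks is at most $1+t(z)/T$. Summing over $z$ gives

$$nT+Cn(T+m)/\log T\le Cnm/\log m.\qquad∎$$

**Proposition 1.** For all $V$, $x\in V$ and $s\ge2$,

$$G(x,x)\,E\min\{|\mathcal T_x|,s\}\le C\sqrt{s\log s}.$$

*Proof.* We introduce a ghost field, as in percolation theory [*Aizenman and Barsky*, 1987]. Take first a box $\Lambda$ of $n$ cells in place of $V$. Each cell becomes a ghost at an independent exponential time of mean 1. Let $\Omega_h$ be the set of cells not on the forest path of any ghost at time $h$. We claim that

$$G_\Lambda(x,x)\,E\big[|\mathcal T_x|e^{-h|\mathcal T_x|}\big]=E\,t_{\Omega_h}(x),\tag{6}$$

where $t_\Omega=0$ off $\Omega$.

The factor $e^{-h|\mathcal T_x|}$ is the probability that $\mathcal T_x$ contains no ghost. Fix the ghosts and their paths, of weight $w_0$, and suppose that the paths leave a set $\Omega\ni x$ uncovered. Let $K_\Omega$ be $I-J$ restricted to $\Omega$.

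The completions rooted at $x$ have weight $G_\Omega(x,x)\det K_\Omega$. Among them, $z\in\mathcal T_x$ has probability $G_\Omega(z,x)/G_\Omega(x,x)$. The contribution to the left side of (6) is therefore $t_\Omega(x)\,w_0\det K_\Omega/\det K_\Lambda$. This is $t_\Omega(x)$ times the probability of the same paths in the ordinary forest, which proves (6).

By Wilson's theorem, $\Omega_h$ is a Markov process in which each $z\in\Omega_h$ removes $\gamma_z$ at rate 1. Put $m=\Theta(\Omega_h)/n$ and $\bar m(h)=Em$, which decreases with $h$. While $\bar m\ge4$, Lemma 6 and $E[m;m\ge\bar m/2]\ge\bar m/2$ give

$$-\frac{d\bar m}{dh}\ge c\,E\Big[\frac{m^3}{\log m};\,m\ge\frac{\bar m}2\Big]\ge\frac{c\,\bar m^3}{\log\bar m}.$$

Integrating, $\log\bar m/\bar m^2\ge ch$. Hence $\bar m(h)\le C(\log(1/h)/h)^{1/2}$ for $h\le1/2$. Sum (6) over $x$, integrate over $0\le h\le1/s$, and use $G_\Lambda(x,x)\ge1$. We obtain

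$$\frac1n\sum_{x\in\Lambda}E\big[1-e^{-|\mathcal T_x|/s}\big]\le C\varphi(s).\tag{7}$$

The set $\mathcal T_x$ increases stochastically with the domain. To see this, use the same stacks and remove the cycles in the smaller domain first. A path that then leads to $x$ is never changed afterward.

For a large box, at least half of the cells $y$ satisfy $V-x+y\subset\Lambda$. So (7) bounds the corresponding expectation for $(V,x)$. The claim follows from $G(x,x)\le C$ and $\min\{v,s\}\le2s(1-e^{-v/s})$. ∎

Combining Proposition 1 with (1) gives

$$E\sum_{\text{events}}\min\{\text{size},s\}\le CQ\sqrt{s\log s}.\tag{8}$$

Dividing by $s$ proves Theorem 2(a). Proposition 1 also gives $\Phi_x(s)\le C\varphi(s)$.

## 4. Largest Induced Earthquake and Finite Size Effects

### 4.1. Moments of the Broken Set

Let $f$ be weak on the scale $\ell$. Apply Lemma 3 with $B=D(\ell)$ and

$$p(x,y)=\frac{\theta f(x)}{|\Gamma|\,J(x-y)}\,1_\Gamma(y),\qquad\theta=c/M.$$

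For small $c$ we have $p\le1$, and (2) holds. Fix $2\le R\le L/2$ and $a\ge1$, and put

$$\mu=\theta\sum_xf(x)\sum_{|z-x|\le R}G(x,z).$$

By (3), $\mu\asymp\theta QR$.

For $z\in Y$ let $x(z)$ be the last cell of $B$ on its path. Let $\xi'$ count the $z\in Y$ with $|z-x(z)|\le R$.

Begin Wilson's construction at $z$, and let $E_z$ be the event that the walk, up to its exit from $V$, satisfies three conditions:

1. Its last visit to $B$ is at a time $i\le aR$, at a cell $x$ with $|z-x|\le R$.
2. Its next step is along a marked pair.
3. It does not return to $X[0,i]$ afterward.

On $E_z$ the marked step survives loop erasure, so $z$ is counted by $\xi'$. Therefore

$$\xi=\sum_zP(E_z\mid\text{forest and marks})\quad\text{satisfies}\quad\xi\le\xi'\le|Y|\le S.$$

Reverse the first $i$ steps of the walk. With $X$ started at $x$ and $X'$ uniform on $\Gamma$,

$$E\xi=\theta\sum_xf(x)\sum_{i\le aR}P\big(X[0,i]\subset V,\ |X_i-x|\le R,\ X'\text{ avoids }B\cup X[0,i]\text{ until exit}\big).\tag{9}$$

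In particular $E\xi\le\mu$.

For the second moment we use $E\xi^2\le E\xi\xi'=\sum_zE[1_{E_z}\xi']$. Condition on a first walk realizing $E_z$, and run the second walk from $z'$. There are two ways for $z'$ to be counted by $\xi'$.

If $x(z')=x$, then $|z'-x|\le R$ and the second walk hits $X[0,i]$. By Lemma 4(ii), the mean number of such $z'$ is at most $CN_R(X[0,i])$.

If $x(z')=x'\ne x$, then $x'$ is not on the first path. The second walk must itself traverse a marked pair $(x',y')$, whose mark is independent of $E_z$. The mean number of such $z'$ is at most

$$\sum_{x'}\sum_{|z'-x'|\le R}G(z',x')\sum_{y'}J(x'-y')p(x',y')=\mu.$$

In the first case, reverse time again and drop the avoidance condition. Lemma 4(i) and subadditivity give $EN_R(X[0,aR])\le CaR^2/\log R$. Hence

$$E\xi^2\le\mu^2+Ca^2\theta QR^3/\log R.\tag{10}$$

Finally, on $\{s_{\max}<s\}$ the total $S$ equals the sum in (8). Thus

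$$E[\xi;\,s_{\max}<s]\le CQ\sqrt{s\log s}.\tag{11}$$

### 4.2. Probability of Triggering and Maximum Size

*Proof of Theorem 2(b).* Take $a=1$, fix $M$ as in Lemma 5, and let $R\le\ell^k$.

By (3), up to a time $cb_kR$ the walk stays within distance $R$ of $x$, and hence in $V$, except with probability $b_k/2$. Equation (9) and Lemma 5 give $E\xi\ge c\,b_k^2\,QR$.

Choose $R=C_k\sqrt{s\log s}$, with $C_k$ so large that the right side of (11) is at most $E\xi/2$. The hypotheses ensure $R\le\ell^k$ and $R\le L/2$ when $\ell_k$ is large and $c_k$ is small. Cauchy-Schwarz and (10) then give

$$P(s_{\max}\ge s)\ge\frac{(E\xi)^2}{4E\xi^2}\ge\frac{c\,b_k^4}{1+R/(Q\log R)}.$$

Since $R/\log R\le2C_k/\varphi(s)$, the claim follows. ∎

*Proof of Theorem 2(c).* By part (a), the probability that $s_{\max}>\lambda Q^2\log Q$ is at most $C/\sqrt\lambda$.

For the lower bound take $R=\eta Q\log Q$, with $\eta$ small. Then $R\le L/2$. Since $Q\le C\ell$, we also have $R\le C\ell\log\ell$ and $\ell\ge c\lambda$.

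Compare (9) with the definition of $\mu$. Times $i>aR$ account for at most $\theta Q\sum_{i>aR}CR^2/i^2$, and failures of avoidance for at most $C\theta QaR\,\pi(aR)$. So

$$\mu-E\xi\le C\mu\,[\,1/a+a\,\pi(aR)\,].$$

Together with (10), for large $Q$ this gives

$$\frac{E(\xi-\mu)^2}{\mu^2}\le C\Big[\frac1a+a\,\pi(aR)+\frac{a^2\eta}\theta\Big].$$

By (4), $\pi(aR)\le C/M+C\log(Ca\log\ell)/\log\ell$. Choose successively $a$ large, $M$ large, $\eta$ small and $\lambda$ large. Chebyshev's inequality gives $P(\xi<\mu/2)\le\varepsilon/3$.

For $s=\lambda^{-1}Q^2\log Q$, equation (11) gives

$$P(s_{\max}<s,\ \xi\ge\mu/2)\le\frac C{\theta\eta\sqrt\lambda}.$$

Increasing $\lambda$ completes the proof. ∎

### 4.3. Width of the Brittle Layer

*Proof of Theorem 3.* For (a), only the lower bound remains. Take $\ell=L/2$, $k=3$ and $f=1_{\{x\}}/\ell$. Theorems 1(a) and 2(b) give

$$\Phi_x(s)/\ell\ge P(s_{\max}\ge s)\ge c\varphi(s)/\ell.$$

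For (b), every cell of the strip has $\kappa(x)\ge c/H$. The exit time from $V$ therefore satisfies $P_y(\tau>i)\le e^{-ci/H}$. Hence $G1\le CH$ and $ES\le CHQ$.

Cutting time into windows of length $H$ and using symmetry,

$$\sum_{z'}P_{z'}(\text{hit }A\text{ before }\tau)\le\sum_{j\ge0}\sum_yP_y(\tau>jH)\,P_y(X[0,H]\text{ meets }A)\le CN_H(A).$$

Generate two paths of the forest rooted at $x$ by Wilson's construction, and reverse the first walk. This gives

$$E|\mathcal T_x|^2\le C\sum_iE_x[N_H(X[0,i]);\,\tau>i].$$

For $jH\le i<(j+1)H$, split the walk into $j+1$ blocks of length $H$. Each block contributes at most $CH^2/\log H$, multiplied by the bound $e^{-c(j-1)}$ for surviving the other blocks. Summing gives $E|\mathcal T_x|^2\le CH^3/\log H$, and Markov's inequality finishes the proof. ∎

When $H\asymp L$, the two parts of Theorem 3 meet at $s\asymp H^2/\log H$. Beyond that size the cumulative distribution falls at least as fast as $s^{-2}$.

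## 5. Concluding Remarks

In this model, the properties that *Grasso and Sornette* [1998] inferred from field cases are theorems with definite scaling laws. A fraction of order $\varepsilon$ of the fault lies within $\varepsilon$ of failure. Induced and tectonic events share the local frequency-size law $\Phi_x$, and its corner is set by the brittle layer. A perturbation $f\le\kappa$ triggers nothing with probability exactly $\det(I-G\,\mathrm{diag}f)$. On a sufficiently large fault, a uniform stress $1/\ell$ on a zone of radius $\ell$ typically triggers an event of area of order $\ell^2\log\ell$. An arbitrarily small stress can thus break more area than it loads.

The mean number of induced events is of order $Q$, and Theorem 2 shows that the largest behaves, up to constants, like the largest of $Q$ independent draws from the frequency-size law. This derives the sampling hypothesis of *van der Elst et al.* [2016] from the dynamics, although the events are dependent. A bound linear in the load, of the type proposed by *McGarr* [2014], holds for the mean total moment. Its coefficient is of the order of the layer width.

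The results have limits. The lower bounds require a weak perturbation, and we have no matching bound for an intense point source. The fixed slip gives $b=3/4$, below the usual observed value near 1, and the constants have not been evaluated. A single plane with positive stress transfer does not describe fault localization. Sign-changing interactions are expected to deplete the cells closest to failure [*Lin et al.*, 2014], so Theorem 1(b) should not be carried over to a fault network without further argument. We have made no new comparison with field data.

## References

Aizenman, M., and D. J. Barsky, Sharpness of the phase transition in percolation models, *Commun. Math. Phys.*, *108*, 489-526, 1987.

Avena, L., and A. Gaudillière, Two applications of random spanning forests, *J. Theor. Probab.*, *31*, 1975-2004, 2018.

Bak, P., C. Tang, and K. Wiesenfeld, Self-organized criticality: An explanation of 1/f noise, *Phys. Rev. Lett.*, *59*, 381-384, 1987.

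Bhupatiraju, S., J. Hanson, and A. A. Járai, Inequalities for critical exponents in d-dimensional sandpiles, *Electron. J. Probab.*, *22*, 2017.

Cai, G., A quadratic ancestor inequality for spanning trees, arXiv:2610.22180, 2026.

Dhar, D., Self-organized critical state of sandpile automaton models, *Phys. Rev. Lett.*, *64*, 1613-1616, 1990.

Dhar, D., and S. S. Manna, Inverse avalanches in the Abelian sandpile model, *Phys. Rev. E*, *49*, 2684-2687, 1994.

Fisher, D. S., K. Dahmen, S. Ramanathan, and Y. Ben-Zion, Statistics of earthquakes in simple models of heterogeneous faults, *Phys. Rev. Lett.*, *78*, 4885-4888, 1997.

Gabrielov, A., Abelian avalanches and Tutte polynomials, *Physica A*, *195*, 253-274, 1993.

Galis, M., J. P. Ampuero, P. M. Mai, and F. Cappa, Induced seismicity provides insight into why earthquake ruptures stop, *Sci. Adv.*, *3*, eaap7528, 2017.

Grasso, J.-R., and D. Sornette, Testing self-organized criticality by induced seismicity, *J. Geophys. Res.*, *103*, 29,965-29,987, 1998.

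Hutchcroft, T., Universality of high-dimensional spanning forests and sandpiles, *Probab. Theory Relat. Fields*, *176*, 533-597, 2020.

Hutchcroft, T., and P. Sousi, Logarithmic corrections to scaling in the four-dimensional uniform spanning tree, *Commun. Math. Phys.*, *401*, 2115-2191, 2023.

Ivashkevich, E. V., D. V. Ktitarev, and V. B. Priezzhev, Waves of topplings in an Abelian sandpile, *Physica A*, *209*, 347-360, 1994.

Khoshnevisan, D., *Multiparameter Processes*, Springer, New York, 2002.

Li, X., R. Liu, and D. Shiraishi, Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile, arXiv:2605.19419, 2026.

Lin, J., A. Saade, E. Lerner, A. Rosso, and M. Wyart, On the density of shear transformations in amorphous solids, *Europhys. Lett.*, *105*, 26003, 2014.

Lyons, R., Y. Peres, and O. Schramm, Markov chain intersections and the loop-erased walk, *Ann. Inst. Henri Poincaré Probab. Stat.*, *39*, 779-791, 2003.

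Majumdar, S. N., and D. Dhar, Equivalence between the Abelian sandpile model and the q→0 limit of the Potts model, *Physica A*, *185*, 129-145, 1992.

McGarr, A., Maximum magnitude earthquakes induced by fluid injection, *J. Geophys. Res.*, *119*, 1008-1019, 2014.

van der Elst, N. J., M. T. Page, D. A. Weiser, T. H. W. Goebel, and S. M. Hosseini, Induced earthquake magnitudes are as large as (statistically) expected, *J. Geophys. Res.*, *121*, 4575-4590, 2016.

Wilson, D. B., Generating random spanning trees more quickly than the cover time, in *Proceedings of the 28th ACM Symposium on Theory of Computing*, pp. 296-303, 1996.
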